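\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\renewcommand{\d}{\mathrm d}
\newcommand{\Lie}{\mathcal L}
\newcommand{\G}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\kk}{\mathfrak k}
\newcommand{\eps}{\varepsilon}
\newcommand{\tto}{\rightrightarrows}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\pr}{pr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Proper symplectic groupoids around leaves]
{Proper symplectic groupoids around leaves:\\ a proof without linearization}
\author{Claude}
\date{Autonomous unpublished manuscript}

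\begin{abstract}
Crainic, Fernandes and Mart\'inez Torres proved that a proper symplectic groupoid is
determined, around an orbit, by its restriction to that orbit. Their proof and the later
ones linearize a Lie groupoid, by the Weinstein-Zung theorem, and then correct the
symplectic form. We give a short proof of the full theorem which does not use
linearization. One integral of a real-valued function makes a primitive of the symplectic
form multiplicative, and this primitive determines the multiplication. The only normal form
theorem that we quote is the classical one for coisotropic submanifolds of a symplectic
manifold.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction: a guide to the proof}\label{sec:intro}

Poisson manifolds of compact types (PMCTs) were introduced by Crainic, Fernandes and
Mart\'inez Torres \cite{CFM1}. They are the bases of proper symplectic groupoids with
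connected source fibers. Unlike general Poisson manifolds, they have a local model around
every symplectic leaf. This comes from the following result, which is
\cite[Theorem 8.2]{CFM1}.

\begin{theorem}[Neighborhood Equivalence]\label{thm:main}
Let $\G_S\tto S$ be a transitive Lie groupoid with a 2-form $\Omega_S$. For $i=0,1$, let
$(\G_i,\Omega_i)\tto M_i$ be a proper symplectic groupoid, and let $j_i$ be an isomorphism
of $\G_S$ onto the restriction of $\G_i$ to one of its orbits, with
$j_i^*\Omega_i=\Omega_S$. Then there are open neighborhoods $U_i\subset M_i$ of $j_i(S)$ and
an isomorphism of symplectic groupoids
\[ \Phi:(\G_0|_{U_0},\Omega_0)\longrightarrow(\G_1|_{U_1},\Omega_1) \]
such that $\Phi\circ j_0=j_1$.
\end{theorem}

The orbit need not be compact, and the source fibers and isotropy groups need not be
connected. The main consequence for Poisson manifolds is \cite[Corollary 8.3]{CFM1}:

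\begin{corollary}[Local Linear Normal Form]\label{cor:linear}
Let $(M,\pi)$ be the base of a proper symplectic groupoid, let $(S,\omega_S)$ be the orbit
through $x$, and let $K$ be the isotropy group at $x$. Choose a connection $\vartheta$ on the
principal $K$-bundle $t:P=s^{-1}(x)\to S$. Then a neighborhood of $S$ in $M$ is Poisson
diffeomorphic to the quotient by $K$ of an invariant neighborhood of $P\times\{0\}$ in
\[ \big(P\times\kk^*,\ t^*\omega_S-\d\langle\xi,\vartheta\rangle\big), \]
where $\xi$ denotes the projection onto $\kk^*$.
\end{corollary}

All the proofs of Theorem \ref{thm:main} that we know of rest on the Weinstein-Zung
linearization theorem for proper Lie groupoids \cite{We2,Zu}. In \cite{CFM1} one linearizes
with an adapted 2-metric \cite{HoFe}, matches the two symplectic forms along $\G_S$ using
multiplicative distributions, and runs a multiplicative Moser argument. Fernandes and
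M\u arcu\c t \cite{FM} streamlined the symplectic part and extended it to saturated
submanifolds. The linearization theorem was given a geometric proof by Crainic and
Struchiner \cite{CS}, which Meinrenken \cite{Me} shortened. There one averages a vector
field, using the multiplication of the tangent groupoid, and integrates the resulting
multiplicative vector field to a groupoid isomorphism.

The point of this note is that the symplectic form makes the linearization theorem
unnecessary. Near a fixed point with isotropy group $K$, the groupoid is an open subset of
the symplectic manifold $T^*K$, with an unknown multiplication. Let $\lambda$ be the
tautological 1-form. We proceed in three steps:
\begin{enumerate}[(i)]
\item the failure of $\lambda$ to be multiplicative is the differential of a function, and
integrating this function over the target fibers gives a multiplicative form $\lambda+\d u$;
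\item an explicit Hamiltonian flow turns $\lambda+\d u$ back into $\lambda$;
\item near $K$, the only multiplication for which $\lambda$ is multiplicative is the
standard one.
\end{enumerate}
A general orbit is then handled by a slice and the classical coisotropic neighborhood
theorem for $K$. So the only object that we average is a function on compact fibers, and the
only flows that we use are flows on ordinary symplectic manifolds. We need neither metrics
nor cut-off functions on groupoids, and no multiplicative version of the tubular
neighborhood theorem, the Poincar\'e lemma or Moser's lemma.

Section \ref{sec:background} fixes the notation and states the results that we quote.
Section \ref{sec:fixed} carries out steps (i)--(iii), and Section \ref{sec:leaves} proves
Theorem \ref{thm:main} and its corollary.

Several of the ideas have precursors. The fixed point case is a theorem of Zung
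\cite[Theorem 2.5]{Zu}, and the proof closest to ours is Meinrenken's \cite[\S4.5]{Me}. He
also uses a multiplicative primitive, but obtains it from the linearization theorem. Our
contribution is to obtain it directly, and to read the groupoid structure off from it. The
function in (i) is the prequantization cocycle of Weinstein and Xu \cite{WX} (see also
\cite{Ca}), and the integral is the one in Crainic's vanishing theorem for the cohomology of
proper groupoids \cite{Cr}. Crainic and Fernandes \cite{CF} used that vanishing theorem to
prove Conn's theorem, and the survey \cite{FMo} already points to it in connection with the
fixed point case. Step (ii) is a known property of Liouville forms, which goes back to
Nagano \cite{Na} and Kostant (see \cite{GS}); our proof of it imitates the rescaling argument
of \cite{BLM,Me}. Finally, the passage from a slice to an orbit is due to Weinstein
\cite{We2}. We use it in the Hamiltonian form of \cite[\S2.1]{CFM3}, where it is combined
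with the linearization theorem, and we include the proofs.

\section{Background on symplectic groupoids}\label{sec:background}

\subsection{Lie groupoids}
All manifolds are Hausdorff. In a Lie groupoid $\G\tto M$ the product $m(g,h)=gh$ is defined
when $s(g)=t(h)$. We write $\G^{(n)}$ for the manifold of composable $n$-tuples, and
$\G|_A=s^{-1}(A)\cap t^{-1}(A)$. If $S$ is the orbit through $x$, then $t:s^{-1}(x)\to S$ is
a principal bundle for the isotropy group at $x$, and at every arrow of $\G|_S$ one has
\begin{equation}\label{eq:orbit}
\d s(\Ker\d t)=TS,\qquad \d t(\Ker\d s)=TS .
\end{equation}
We call $x$ a \textbf{fixed point} if $S=\{x\}$. The groupoid is \textbf{proper} if $(s,t)$
is a proper map. In that case the isotropy groups are compact, and the orbits are closed and
embedded, because $t:s^{-1}(x)\to M$ is proper.

Let $\delta$ be the alternating sum of the pull-backs along the face maps
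$\G^{(n+1)}\to\G^{(n)}$. It commutes with $\d$ and satisfies $\delta^2=0$. For a form
$\alpha$ on $\G$ and a function $f$ on $\G^{(2)}$,
\begin{gather*}
\delta\alpha=\pr_1^*\alpha-m^*\alpha+\pr_2^*\alpha,\\
\delta f(g,h,l)=f(h,l)-f(gh,l)+f(g,hl)-f(g,h).
\end{gather*}
The form $\alpha$ is \textbf{multiplicative} if $\delta\alpha=0$.

\subsection{Symplectic groupoids}
A \textbf{symplectic groupoid} is a Lie groupoid with a multiplicative symplectic form
$\Omega$. We will use the following basic properties \cite{CDW}, where $\perp$ denotes the
symplectic orthogonal:
\begin{equation}\label{eq:orth}
\dim\G=2\dim M,\qquad (\Ker\d s)^\perp=\Ker\d t .
\end{equation}
For the corollary we also recall that $M$ has a unique Poisson structure for which $t$ is a
Poisson map, and that $\Omega$ pulls back to $t^*\omega_S$ on $s^{-1}(x)$, where $\omega_S$ is
the induced symplectic form on the orbit through $x$.

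Let $K$ be a Lie group with Lie algebra $\kk$ and Maurer-Cartan form $\theta=\d k\,k^{-1}$.
Right translations identify $T^*K$ with $\kk^*\times K$, and the tautological form with
$\lambda=\langle\xi,\theta\rangle$. The \textbf{cotangent groupoid}
$(T^*K,\d\lambda)\tto\kk^*$ is given by
\begin{equation}\label{eq:cotangent}
t(\xi,k)=\xi,\qquad s(\xi,k)=\xi\circ\Ad_k,\qquad (\xi,k)\,(\xi\circ\Ad_k,k')=(\xi,kk').
\end{equation}

\subsection{Coisotropic submanifolds}
The next theorem, which does not involve groupoids, is due to Gotay \cite{Go} and Marle
\cite{Ma}. For the equivariant statement see, e.g., \cite[Theorem 9]{BL}.

\begin{theorem}\label{thm:coisotropic}
Let a compact Lie group $K$ act by symplectomorphisms on $(W_0,\omega_0)$ and
$(W_1,\omega_1)$. Let $C$ be a $K$-manifold, equivariantly embedded in each $W_i$ as a closed
coisotropic submanifold, such that $\omega_0$ and $\omega_1$ have the same pull-back to $C$.
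Then the identity of $C$ extends to an equivariant symplectomorphism between invariant open
neighborhoods of $C$.
\end{theorem}

Its proof is the ordinary Moser argument. Each $\omega_i$ identifies the normal bundle of
$C$ with the dual of the kernel of the common pull-back. Invariant tubular neighborhoods
then place both forms on this bundle, where the segment joining them is non-degenerate along
$C$. The radial primitive of their difference is invariant and vanishes along $C$.

For the trivial group and $C$ Lagrangian, one recovers Weinstein's theorem \cite{We1} that a
neighborhood of $C$ is symplectomorphic to a neighborhood of the zero section of $T^*C$.

\section{Normal form around fixed points}\label{sec:fixed}

In this section $(\cH,\Omega)\tto B$ is a proper symplectic groupoid with a fixed point $x$,
and $K=s^{-1}(x)=t^{-1}(x)$ is its compact isotropy group. We give a direct proof of Zung's
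theorem:

\begin{theorem}\label{thm:fixed}
There are an open neighborhood $B'$ of $x$, a $K$-invariant open ball $V\subset\kk^*$ around
$0$, and an isomorphism of symplectic groupoids
\[ (\cH|_{B'},\Omega)\cong(V\times K,\d\lambda)\subset T^*K \]
which sends each $k\in K$ to $(0,k)$.
\end{theorem}

To \textbf{shrink} $\cH$ means to restrict it to an open neighborhood of $x$. By the
following lemma, anything that holds near $K$, $K^2$ or $K^3$ holds everywhere after
shrinking. The lemma does not involve $\Omega$.

\begin{lemma}\label{lem:shrink}
Let $\cO_n$ be a neighborhood of $K^n$ in $\cH^{(n)}$, for $n=1,2,3$. After shrinking $\cH$,
we have $\cH^{(n)}\subset\cO_n$ and the map $t$ is proper.
\end{lemma}

\begin{proof}
As $A$ runs over the compact neighborhoods of $x$, the sets $(\cH|_A)^{(n)}$ are compact and
decrease to $K^n$. Fix $A$ so that they lie in the $\cO_n$. Let $B'$ be the set of points of
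$A$ whose orbit misses $\partial A$. Its complement in $A$ is the compact set
$t(\cH|_A\cap s^{-1}(\partial A))$, which contains $\partial A$ but not $x$. Hence $B'$ is an
open neighborhood of $x$. Since $\cH|_{B'}=\cH|_A\cap t^{-1}(B')$ and $\cH|_A$ is compact,
$t:\cH|_{B'}\to B'$ is proper.
\end{proof}

By \eqref{eq:orth}, $K$ is Lagrangian in $\cH$. Applying Weinstein's theorem and shrinking,
we may assume that
\begin{equation}\label{eq:chart}
\cH \text{ is open in } T^*K,\qquad K \text{ is the zero section},\qquad \Omega=\d\lambda .
\end{equation}
At this stage the multiplication of $\cH$ agrees with \eqref{eq:cotangent} only on $K$. We
denote by $E$ the Euler vector field of $T^*K$, so that $i_E\Omega=\lambda$, and by
$p\mapsto\eps p$ the scalar multiplication.

\subsection{A multiplicative primitive}

\begin{lemma}\label{lem:average}
After shrinking, there is a function $u$ on $\cH$ such that $\lambda+\d u$ is multiplicative,
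and $u$ and $\d u$ vanish at all points of $K$.
\end{lemma}

\begin{proof}
The 1-form $\delta\lambda$ on $\cH^{(2)}$ is closed, because $\delta\Omega=0$. It vanishes at
all points of $K^2$, because $\lambda$ vanishes at all points of $K$. Hence, on a tubular
neighborhood of $K^2$,
\[ \delta\lambda=-\d f,\qquad f|_{K^2}=0 . \]
Near $K^3$ we have $\d(\delta f)=-\delta^2\lambda=0$, and $\delta f$ vanishes on $K^3$. So
$\delta f=0$ near $K^3$. We shrink $\cH$ so that $f$ is defined on $\cH^{(2)}$, $\delta f=0$,
and $t$ is proper.

Choose a positive density on the vector bundle $\Ker\d t|_B$, spread it over the $t$-fibers
by left translations, and divide by the volume of each fiber. This gives a smooth family of
probability densities $\d l$ on the compact $t$-fibers, invariant under left translations. Set
\[ u(g)=\int_{t^{-1}(s(g))}f(g,l)\,\d l . \]
Integrating the equation $\delta f(g,h,l)=0$ over $l\in t^{-1}(s(h))$, we find
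\[ u(h)-u(gh)+u(g)-f(g,h)=0 . \]
Thus $\delta u=f$, and $\delta(\lambda+\d u)=0$.

Finally, $u$ is an integral over the fibers of the proper submersion
$\pr_1:\cH^{(2)}\to\cH$, and $f$ and $\d f$ vanish at all points of $\pr_1^{-1}(K)=K^2$.
Differentiating under the integral sign, we see that $u$ and $\d u$ vanish at all points of
$K$.
\end{proof}

\subsection{Straightening the primitive}

\begin{lemma}\label{lem:flow}
Let $u$ be a function near the zero section $K\subset T^*K$ such that $u$ and $\d u$ vanish
at all points of $K$. Then there is a diffeomorphism $\phi$ between neighborhoods of $K$,
equal to the identity on $K$, such that $\phi^*(\lambda+\d u)=\lambda$.
\end{lemma}

\begin{proof}
By Taylor's formula, $H_\eps(p)=\eps^{-2}u(\eps p)$ extends to a smooth family of functions
near $K$, for $\eps\in[0,1]$, each vanishing together with its differential along $K$. Put
\[ \lambda_\eps=\lambda+\eps\,\d H_\eps,\qquad i_{X_\eps}\Omega=\d H_\eps . \]
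Differentiating $\eps H_\eps(p)=\eps^{-1}u(\eps p)$, we get
\[ \partial_\eps\lambda_\eps=\d\big(E(H_\eps)-H_\eps\big). \]
On the other hand $\d\lambda_\eps=\Omega$ and
$\lambda_\eps(X_\eps)=\Omega(E,X_\eps)=-E(H_\eps)$, so Cartan's formula gives
\[ \Lie_{X_\eps}\lambda_\eps=\d\big(H_\eps-E(H_\eps)\big). \]
Since $X_\eps$ vanishes on $K$, its flow $\phi_\eps$ fixes $K$ and is defined near $K$ up to
time $1$. The last two equations show that $\phi_\eps^*\lambda_\eps$ is constant. Take
$\phi=\phi_1$.
\end{proof}

\subsection{The primitive determines the multiplication}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Let $u$ and $\phi$ be given by Lemmas \ref{lem:average} and \ref{lem:flow}. Shrink $\cH$ and
compose its inclusion in $T^*K$ with $\phi^{-1}$. Then \eqref{eq:chart} still holds, and now
$\lambda$ itself is multiplicative. Write the inclusion as
\[ \cH\ni g\longmapsto(\xi(g),r(g))\in\kk^*\times K . \]
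We claim that, after shrinking, it is a morphism into the cotangent groupoid.

The graph $\Gamma=\{(g,h,gh)\}$ is a closed submanifold of $\cH\times\cH\times\cH$, of half
the dimension. The 1-form $\Lambda=\lambda\oplus\lambda\oplus(-\lambda)$ pulls back to zero
on it. Hence $\Gamma$ is Lagrangian for $\d\Lambda$. The vector field $(E,E,E)$, whose
contraction with $\d\Lambda$ is $\Lambda$, is orthogonal to $\Gamma$ and therefore tangent to
it. Let $\cO\subset\cH$ be a neighborhood of $K$ which is stable under multiplication by
scalars in $[0,1]$. If $g,h,gh\in\cO$, then the curve $(\eps g,\eps h,\eps(gh))$,
$0<\eps\le1$, is a reparametrized integral curve of $(E,E,E)$. So it stays in $\Gamma$, and
so does its limit as $\eps\to0$. Shrinking $\cH$ into $\cO$, we obtain
\begin{equation}\label{eq:r}
r(gh)=r(g)r(h).
\end{equation}

On $\cH^{(2)}$ put $\theta_i=(r\circ\pr_i)^*\theta$, for $i=1,2$. By \eqref{eq:r} we have
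$(r\circ m)^*\theta=\theta_1+\Ad_{r(g)}\theta_2$ at $(g,h)$. The multiplicativity of $\lambda$
therefore reads
\[ \big\langle\xi(gh),\,\theta_1+\Ad_{r(g)}\theta_2\big\rangle
 =\langle\xi(g),\theta_1\rangle+\langle\xi(h),\theta_2\rangle . \]
The map $r\times r:\cH^{(2)}\to K^2$ is the identity on $K^2$, so it is a submersion after
shrinking. Then the components of $\theta_1$ and $\theta_2$ are linearly independent at every
point, and comparing coefficients gives
\begin{equation}\label{eq:xi}
\xi(gh)=\xi(g),\qquad \xi(h)=\xi(g)\circ\Ad_{r(g)} .
\end{equation}
Equations \eqref{eq:r} and \eqref{eq:xi} say that the images of $g$ and $h$ are composable
for \eqref{eq:cotangent}, and that their product is the image of $gh$. This proves the claim.

So $\cH$ is an open subgroupoid of $T^*K$ containing the compact set $\{0\}\times K$. It
therefore contains $V\times K=T^*K|_V$ for a small invariant ball $V$, and we take $B'=V$.
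\end{proof}

\section{Normal form around leaves}\label{sec:leaves}

Let $(\G,\Omega)\tto M$ be a proper symplectic groupoid. Fix $x\in M$, with orbit $S$,
isotropy group $K$ and source fiber $P=s^{-1}(x)$.

\subsection{Slices}
Choose a submanifold $B\subset M$ through $x$ with $T_xM=T_xS\oplus T_xB$. We take it so
small that it meets $S$ only at $x$ and is transverse to all orbits. Set
\[ Q=s^{-1}(B),\qquad \cH=\G|_B . \]
By \eqref{eq:orbit} and transversality, $Q$ is transverse to the $t$-fibers, so $t:Q\to M$ is
a submersion. Hence $\cH=Q\cap t^{-1}(B)$ is a Lie groupoid over $B$. It is proper and has
$x$ as a fixed point.

\begin{lemma}\label{lem:slice}
Let $(W,C)$ be either $(Q,P)$ or $(\cH,K)$. The pull-back of $\Omega$ to $W$ is non-degenerate
along $C$, and $C$ is coisotropic for it.
\end{lemma}

\begin{proof}
We work at a point of $C$ and put $N=\Ker\d s\cap\Ker\d t$. By \eqref{eq:orth} and
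\eqref{eq:orbit},
\[ N^\perp=\Ker\d s+\Ker\d t=(\d s)^{-1}(TS)=(\d t)^{-1}(TS). \]
Since $T_xM=T_xS\oplus T_xB$ and $\d s(TW)=T_xB$, in both cases we get
\[ TW\cap N^\perp=TC,\qquad TW+N^\perp=T\G . \]
Moreover $TC$ is $\Ker\d s$ or $N$, so that $TC\cap TC^\perp=N$. If $v\in TW$ is orthogonal
to $TC$, then it is orthogonal to $N$, hence it lies in $TC$, hence in $N$. If $v$ is
orthogonal to all of $TW$, then it is orthogonal to $TW+N^\perp$, so $v=0$.
\end{proof}

\subsection{The Hamiltonian space of a slice}
By Lemmas \ref{lem:slice} and \ref{lem:shrink}, we can make $B$ so small that $\cH$ is a
symplectic groupoid. By Theorem \ref{thm:fixed}, we can then assume that
\[ B=V\subset\kk^*,\qquad (\cH,\Omega)=(V\times K,\d\lambda). \]
The source map becomes a submersion $\mu:Q\to V$ with $\mu^{-1}(0)=P$. Right multiplication
by $\cH$ becomes a right action of $K$ on $Q$,
\[ a(q,k)=q\,(\mu(q),k), \]
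which extends the principal action on $P$. Let $\omega$ be the pull-back of $\Omega$ to $Q$,
and let $v_Q$ be the infinitesimal generator of $v\in\kk$.

\begin{proposition}\label{prop:hamiltonian}
In this situation:
\begin{enumerate}[(i)]
\item $\omega$ is $K$-invariant and $i_{v_Q}\omega=-\d\langle\mu,v\rangle$ for all $v\in\kk$;
\item the fibers of $t:Q\to M$ are the $K$-orbits;
\item if $Q'\subset Q$ is open and invariant, and $U=t(Q')$, then
\[ D:Q'\times_\mu Q'\to\G|_U,\qquad D(p,q)=pq^{-1}, \]
is a surjective submersion whose fibers are the diagonal $K$-orbits, and
$D^*\Omega=\pr_1^*\omega-\pr_2^*\omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
The multiplicativity of $\Omega$ gives $a^*\omega=\omega+\d\langle\mu,\theta\rangle$ on
$Q\times K$. Restricting this to $Q\times\{k\}$ proves invariance. Evaluating it at $(q,e)$
on the vectors $(0,v)$ and $(w,0)$ gives $\omega(v_Q,w)=-\langle\d\mu(w),v\rangle$. This
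proves (i).

Two points $p,q\in Q$ have the same target iff $p=qh$ for some $h\in\cH$. This is (ii).

By (ii) we have $Q'=Q\cap t^{-1}(U)$. Hence $(g,q)\mapsto(gq,q)$ is a diffeomorphism
\[ \{(g,q)\in\G|_U\times Q' : s(g)=t(q)\}\longrightarrow Q'\times_\mu Q' . \]
Under it, $D$ becomes the first projection and the diagonal action becomes the action on
$q$. Since $t:Q'\to U$ is a surjective submersion whose fibers are the orbits, the first part
of (iii) follows. The formula for $D^*\Omega$ is the equation $\delta\Omega=0$ on the pairs
$(g,q)$.
\end{proof}

By (i) and Lemma \ref{lem:slice}, $\omega$ is symplectic on an invariant open neighborhood of
$P$ in $Q$, in which $P$ is a closed coisotropic submanifold.

\subsection{Neighborhood equivalence}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Identify $\G_S$ with its images under $j_0$ and $j_1$, and fix $x\in S$. The group $K$ and
the $K$-manifold $P$ are then the same for $\G_0$ and $\G_1$. Let $(Q_i,\omega_i,\mu_i)$ be
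the spaces just constructed. Both forms $\omega_i$ pull back on $P$ to the pull-back of
$\Omega_S$. So Theorem \ref{thm:coisotropic} gives an equivariant symplectomorphism
\[ \psi:Q_0'\to Q_1' \]
between invariant open neighborhoods of $P$, which is the identity on $P$. By Proposition
\ref{prop:hamiltonian} (i), the function $\mu_1\circ\psi-\mu_0$ is locally constant, and it
vanishes on $P$. Discarding the components of the $Q_i'$ which miss $P$, we get
$\mu_1\circ\psi=\mu_0$.

Put $U_i=t(Q_i')$. By Proposition \ref{prop:hamiltonian} (iii), the equivariant
diffeomorphism $\psi\times\psi:Q_0'\times_{\mu_0}Q_0'\to Q_1'\times_{\mu_1}Q_1'$ descends to a
symplectomorphism
\[ \Phi:\G_0|_{U_0}\to\G_1|_{U_1},\qquad \Phi(pq^{-1})=\psi(p)\psi(q)^{-1}. \]
Every composable pair in $\G_0|_{U_0}$ has the form $(pq^{-1},qq'^{-1})$ with
$p,q,q'\in Q_0'$, so $\Phi$ is a groupoid isomorphism. Every arrow of $\G_S$ has the form
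$pq^{-1}$ with $p,q\in P$, so $\Phi$ is the identity on $\G_S$.
\end{proof}

\begin{remark}
If the source maps of $\G_0$ and $\G_1$ are proper, then so are the $\mu_i$. Hence $Q_i'$
contains $\mu_i^{-1}(V')$ for a small invariant ball $V'$, and we may take
$Q_i'=\mu_i^{-1}(V')$. The neighborhoods $U_i$ are then saturated, as in
\cite[\S8.2]{CFM1}.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:linear}]
The form $t^*\omega_S-\d\langle\xi,\vartheta\rangle$ on $P\times\kk^*$ is invariant under the
diagonal action. Along $P\times\{0\}$ it equals
$t^*\omega_S-\langle\d\xi\wedge\vartheta\rangle$. So it is symplectic near $P\times\{0\}$,
and this submanifold is coisotropic, with induced form $t^*\omega_S$. Theorem
\ref{thm:coisotropic} identifies an invariant neighborhood of it with an invariant
neighborhood $Q'$ of $P$ in $(Q,\omega)$.

By \eqref{eq:orth}, the Hamiltonian vector fields of the functions $t^*F$, with
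$F\in C^\infty(M)$, are tangent to the $s$-fibers, hence to $Q'$. Therefore
$t:(Q',\omega)\to(M,\pi)$ is a Poisson map. By Proposition \ref{prop:hamiltonian} (ii), it
identifies the Poisson quotient $Q'/K$ with a neighborhood of $S$.
\end{proof}

\end{document}
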